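\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\title[Talagrand's inequality and variation]{Talagrand's convolution inequality for the maximal and variation operators of the Ornstein--Uhlenbeck semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Talagrand's convolution inequality improves Markov's inequality for $H_tf$ by a dimension-free factor $(\log\alpha)^{-1/2}$. We determine how much of this gain survives for the maximal and variation operators of the Ornstein--Uhlenbeck semigroup. On a grid of times with mesh $(\log\alpha)^{-\kappa}$, the optimal exponent is $1/2$ for $\kappa\le1/2$, then $1-\kappa$, and $1/4$ for all $\kappa\ge3/4$. In continuous time there is no dimension-free gain. In particular, Talagrand's inequality holds for the $\rho$-variation of the whole sequence $(H_kf)_{k\ge1}$ for every $\rho>1$, and this is also true on the discrete cube.
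\end{abstract}

\maketitle

\section{Introduction}

A variational inequality controls all the members of a family of operators at once, together with their fluctuations. Such inequalities go back to L\'epingle \cite{Lep} for martingales and to Bourgain \cite{Bou} in ergodic theory. When each operator in the family is smoothing, one may ask whether the maximal and variation operators are smoothing to the same degree. We study this question at the endpoint $L^1$, with constants independent of the dimension.

For a function $\phi$ on a set $E\subset\R_+$ and $1\le\rho<\infty$, let
\[
\|\phi\|_{v(\rho),E}=\sup\Big(\sum_{i=1}^N|\phi(t_i)-\phi(t_{i-1})|^\rho\Big)^{1/\rho},
\]
where $t_0<\dots<t_N$ range over $E$. Let $\gamma$ be the standard Gaussian measure in $\R^n$. The Ornstein--Uhlenbeck semigroup is $H_tf(x)=\int K_t(x,y)f(y)\,d\gamma(y)$, with
\begin{equation}\label{mehler}
K_t(x,y)=(1-e^{-2t})^{-n/2}\exp\Big(\frac{|x|^2}2-\frac{|x-e^{-t}y|^2}{2(1-e^{-2t})}\Big).
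\end{equation}

In each fixed dimension, its maximal operator is of weak type $(1,1)$ by a theorem of Sj\"ogren \cite{Sj}. Casarino, Ciatti and Sj\"ogren proved the same for the variation of order $\rho>2$, first for $n=1$ in \cite{CCS2} and then for all $n$; see \cite{CCS3,CCS4}. For large times they found a better decay. Namely, for $n=1$ and $\|f\|_{L^1(\gamma)}=1$,
\begin{equation}\label{ccs}
\gamma\big\{\|H_tf\|_{v(\rho),[1,\infty)}>\alpha\big\}\le\frac C{\alpha\sqrt{\log\alpha}},\qquad\alpha>2
\end{equation}
\cite[Proposition 3.1]{CCS2}. The same estimate holds for $\sup_{t\ge1}|H_tf|$ in $\R^n$, with a constant depending on $n$ \cite{CCS1}.

As pointed out in \cite{CCS1}, this is the rate in Talagrand's convolution conjecture \cite{Tal}, which asserts the bound for a \emph{single} time but with a dimension-free constant. After the work of Ball, Barthe, Bednorz, Oleszkiewicz and Wolff \cite{BBBOW}, the Gaussian case was settled by Eldan and Lee \cite{EL} and Lehec \cite{Leh}. The original conjecture, on the discrete cube, was proved up to an iterated logarithm by Chen \cite{Chen} and in full by Lu, Guo and Fang \cite{LGF}. Shaposhnikov \cite{Sh} then found a martingale proof for both settings.

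Our aim is to decide to what extent uniformity in time and uniformity in the dimension can hold together. Set
\[
V_{\rho,E}f=\sup_{t\in E}|H_tf|+\|H_tf\|_{v(\rho),E},\qquad
\Psi_\rho(\alpha,E)=\sup\,\alpha\,\gamma\{V_{\rho,E}f>\alpha\},
\]
the last supremum being over all $n$ and all $f$ with $\|f\|_{L^1(\gamma)}\le1$. Define $\Psi_*(\alpha,E)\le\Psi_\rho(\alpha,E)$ in the same way from the maximal function $\sup_E|H_tf|$ alone. Throughout,
\[
\alpha\ge e,\qquad L=\log\alpha,\qquad 0<\delta\le1 .
\]

\begin{theorem}\label{thm1}
Let $\rho>1$, and let the points of $E\subset[1,\infty)$ have mutual distances at least $\delta$. Then
\[
\Psi_\rho(\alpha,E)\le C_\rho\Big(\frac1{\sqrt L}+\frac1{\delta L}\Big).
\]
\end{theorem}

Thus \eqref{ccs} holds with a dimension-free constant along the positive integers, and even along any set with spacing at least $1/\sqrt{\log\alpha}$. The next theorem shows that this threshold is exact and describes what happens beyond it.

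\begin{theorem}\label{thm2}
Let $\rho\ge2$ and $E_\delta=(1+\delta\mathbb Z)\cap[1,2]$. The following estimates hold with absolute constants.

\textup{(a)} If $\delta\ge L^{-3/4}$, then
\[
\Psi_*(\alpha,E_\delta)\simeq\Psi_\rho(\alpha,E_\delta)\simeq\frac1{\sqrt L}+\frac1{\delta L}.
\]

\textup{(b)} If $\delta\le L^{-3/4}$, then
\[
\min\Big(1,\frac{\log^{1/2}(2L^{-3/4}/\delta)}{L^{1/4}}\Big)\lesssim\Psi_*(\alpha,E_\delta)\le\Psi_\rho(\alpha,E_\delta)\lesssim\frac{\log^4(e/\delta)}{L^{1/4}}.
\]
\end{theorem}

Consequently, for $\delta=L^{-\kappa}$ the best dimension-free tail of the maximal and variation operators is $\alpha^{-1}(\log\alpha)^{-\theta(\kappa)+o(1)}$, where
\[
\theta(\kappa)=\begin{cases}1/2,&0\le\kappa\le1/2,\\ 1-\kappa,&1/2\le\kappa\le3/4,\\ 1/4,&\kappa\ge3/4.\end{cases}
\]
For continuous time we obtain the following.

\begin{corollary}\label{cor}
\textup{(a)} There is an absolute $c>0$ such that $\Psi_*(\alpha,[1,2])\ge c$ for all $\alpha\ge e$.

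\textup{(b)} If $\|f\|_{L^1(\gamma)}=1$ in $\R^n$, then, with absolute constants,
\begin{align*}
\alpha\,\gamma\Big\{\sup_{t\ge1}|H_tf|>\alpha\Big\}&\lesssim\frac1{\sqrt L}+\frac{\sqrt n}L,\\
\alpha\,\gamma\Big\{\sup_{1\le t\le2}|H_tf|>\alpha\Big\}&\lesssim\frac{\log^4(n+L)}{L^{1/4}}.
\end{align*}
\end{corollary}

So the maximal form of Talagrand's inequality is false in continuous time, even if $(\log\alpha)^{-1/2}$ is replaced by any function tending to $0$. It is true, with an absolute constant, as soon as $\alpha\ge e^n$.

\begin{theorem}\label{thm3}
Theorem \ref{thm1}, Theorem \ref{thm2}\textup{(a)}, the lower bound in Theorem \ref{thm2}\textup{(b)} and Corollary \ref{cor}\textup{(a)} also hold for the noise semigroup on $\{-1,1\}^n$ with the uniform measure.
\end{theorem}

The paper is arranged as follows. Section \ref{prelim} collects some general facts about the semigroup. In Section \ref{level} we bound the measure of a level set of $H_tf$ in terms of the starting points for which it is uncertain whether the process lies in that set at time $t$. In Section \ref{large} we show that a typical starting point is uncertain only during a time of order $L^{-1/2}$, and this gives Theorem \ref{thm1}. Theorem \ref{thm2} then follows from Propositions \ref{plateau} and \ref{lower}. The exponent $1/4$ comes from the angle of analyticity of $H_t$ on $L^p$ for $p-1\simeq L^{-1/2}$. Corollary \ref{cor} is proved in Section \ref{cont}, and Theorem \ref{thm3} in the Appendix.

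The integration by parts in Lemma \ref{ibp} is due to Shaposhnikov \cite{Sh} for one time and $F(r)=(r-\alpha)_+$. We use it for two times, with a different drift, and conditionally on the starting point. The exact power of $\log(1/\delta)$ in Theorem \ref{thm2}(b) is left undetermined. Nor do we prove an upper bound $\Psi_*(\alpha,[1,2])\le C$ to match Corollary \ref{cor}(a); see \cite{SS,WYZ} for recent work on dimension-free weak type $(1,1)$ bounds.

\section{Preliminaries}\label{prelim}

The letters $c,C$ and the constants implicit in $\lesssim$ and $\simeq$ are absolute, unless a subscript indicates otherwise. All $L^p$ norms refer to $\gamma$.

In the upper bounds we may assume that $L$ is large, since $\Psi_\rho(\alpha,E)\le\alpha$, and that $E$ is finite. Splitting $f$ into four nonnegative parts and approximating in $L^1$, we may also assume that $f>0$, that $\int f\,d\gamma=1$, and that $f$, $1/f$ and all derivatives of $f$ are bounded. We fix such an $f$ until the end of Section \ref{small} and write $u_t=H_tf$.

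Let
\[
I(p)=p\sqrt{1+\log^+(1/p)},\qquad I(0)=0.
\]
This function is increasing and subadditive on $[0,\infty)$ and concave on $[0,1]$, and $I(p)/\sqrt p$ is increasing. If a random variable $S$ satisfies $\E e^{\lambda S}\le e^{\lambda^2J}$ for all real $\lambda$, then
\begin{equation}\label{subg}
\E[|S|\,g]\lesssim\sqrt J\,I(\E g)\qquad\text{for }0\le g\le1.
\end{equation}
To see this, use $|S|\le r+(|S|-r)_+$ with $r=2\sqrt{J\log(e/\E g)}$, and the tail bound $\PP(|S|>s)\le2e^{-s^2/4J}$.

We shall use Gross's inequality \cite{Gr},
\begin{equation}\label{lsi}
\int g^2\log g^2\,d\nu-\int g^2d\nu\,\log\int g^2d\nu\le2\int|\nabla g|^2d\nu,
\end{equation}
valid for every Gaussian measure $\nu$ with covariance at most the identity.

\begin{lemma}\label{energy}
If $\chi:[0,\infty)\to[0,1]$ is Lipschitz and nondecreasing, then
\begin{equation}\label{en}
\int_0^\infty\!\!\int\nabla(\chi(u_t))\cdot\nabla u_t\,d\gamma\,dt\le1.
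\end{equation}
Moreover, for $\lambda\ge4$,
\begin{equation}\label{occ}
\int_0^\infty\gamma\{u_t\ge\lambda\}\,dt\lesssim\frac1{\lambda\log\lambda}.
\end{equation}
\end{lemma}

\begin{proof}
With $\Phi(r)=\int_0^r\chi\le r$, the inner integral in \eqref{en} is $-\frac d{dt}\int\Phi(u_t)\,d\gamma$. This gives \eqref{en}. Now let $\chi$ increase linearly from $0$ to $1$ on $[\lambda/2,\lambda]$. Then $\chi(u_t)$ vanishes off a set of measure at most $2/\lambda$, so Jensen's inequality and \eqref{lsi} yield
\[
\log(\lambda/2)\int\chi(u_t)^2d\gamma\le2\int|\nabla\chi(u_t)|^2d\gamma\le\frac4\lambda\int\nabla\chi(u_t)\cdot\nabla u_t\,d\gamma .
\]
Integration in $t$ gives \eqref{occ}.
\end{proof}

Let $(X_t)$ be the Ornstein--Uhlenbeck process with initial law $f\,d\gamma$, so that $X_t$ has law $u_t\,d\gamma$. We write $\PP_y$ and $\E_y$ for conditioning on $X_0=y$.

\begin{lemma}\label{cross}
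Let $0<r_0<\dots<r_N$, $h_k=\log u_{r_k}(X_{r_k})$ and $b\ge a+1$. Then
\[
\sum_k\PP(h_k\le a,\ h_{k+1}\ge b)\le2e^{a-b},\qquad\sum_k\PP(h_k\ge b,\ h_{k+1}\le a)\le2.
\]
\end{lemma}

\begin{proof}
For $s<t$, the Markov property and the symmetry of $H_t$ give
\[
\E[g(X_s)\mid X_r,\,r\ge t]=\frac{H_{t-s}(gu_s)(X_t)}{u_t(X_t)}.
\]
Taking $g=1/u_s$, we see that $e^{-h_N},\dots,e^{-h_0}$ is a positive martingale. By Doob's inequality, its number $U$ of upcrossings of $[e^{-b},e^{-a}]$ satisfies $\E U\le e^{-b}/(e^{-a}-e^{-b})\le2e^{a-b}$. The two sums are at most $\E U$ and $\E U+1$.
\end{proof}

\begin{lemma}\label{trunc}
Let $\lambda>0$, $0<t_0<\dots<t_N$ and $w_k=\min(u_{t_k},\lambda)$. Then $\int w_k\,d\gamma$ is nondecreasing in $k$. Let also $1<p\le2$ and $1/p+1/q=1$.

\textup{(a)} If $t_{k+1}-t_k\ge\delta$ for all $k$, then
\[
\sum_k\Big\|w_k-\int w_k\,d\gamma\Big\|_p^p\le C_p\,\frac{\lambda^{p-1}}\delta.
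\]

\textup{(b)} If $t_{k+1}-t_k=\delta$ for all $k$, then
\[
\Big(\sum_k\|w_{k+1}-w_k\|_p^p\Big)^{1/p}\lesssim\sqrt q\,\lambda^{1/q}\log(2N).
\]
\end{lemma}

\begin{proof}
Set $\sigma_0=w_0$ and $\sigma_k=w_k-H_{t_k-t_{k-1}}w_{k-1}$. Jensen's inequality shows that $\sigma_k\ge0$, which proves the first assertion. Further,
\begin{equation}\label{duh}
w_k=\sum_{i\le k}H_{t_k-t_i}\sigma_i,\qquad\sum_i\|\sigma_i\|_1\le1,\qquad\sum_{t_i\le t}H_{t-t_i}\sigma_i\le\lambda\quad\text{for all }t.
\end{equation}

(a) Write $w_k=\sum_{j\ge0}H_jv_{j,k}$, where
\[
v_{j,k}=\sum_{i:\,j\le t_k-t_i<j+1}H_{t_k-j-t_i}\sigma_i.
\]
By \eqref{duh}, $0\le v_{j,k}\le\lambda$ and $\sum_k\|v_{j,k}\|_1\le2/\delta$. Hence $\sum_k\|v_{j,k}\|_p^p\le2\lambda^{p-1}/\delta$. Interpolation between $L^1$ and $L^2$ gives $\|H_jv-\int v\,d\gamma\|_p\le2e^{-2j/q}\|v\|_p$, and we sum in $j$ by Minkowski's inequality.

(b) A symmetric Markov semigroup extends holomorphically to contractions of $L^p$ in the sector of half-angle $\arcsin(2\sqrt{p-1}/p)$; see \cite{LP}. Since $2\sqrt{p-1}/p\ge q^{-1/2}$, Cauchy's estimate gives $\|\partial_tH_t\|_{p\to p}\le\sqrt q/t$. Therefore
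\[
\|(H_\delta-1)H_{2^j\delta}\|_{p\to p}\le\sqrt q\,2^{-j}.
\]
This time let $v_{j,k}=\sum_{i:\,2^j\le k-i<2^{j+1}}H_{(k-i-2^j)\delta}\sigma_i$. Then
\[
w_{k+1}-w_k=\sigma_{k+1}+(H_\delta-1)\sigma_k+\sum_{1\le2^j\le N}(H_\delta-1)H_{2^j\delta}v_{j,k}.
\]
From \eqref{duh} we get $\sum_k\|\sigma_k\|_p^p\le\lambda^{p-1}$ and $\sum_k\|v_{j,k}\|_p^p\le2^j\lambda^{p-1}$. Minkowski's inequality finishes the proof.
\end{proof}

\section{An inequality for level sets}\label{level}

\begin{proposition}\label{iso}
Let $t\ge1$ and $L\ge64$, and assume that $A=\{u_t>\alpha\}$ has positive measure. With $p=H_t\mathbf 1_A$, one has
\[
\alpha\,\gamma(A)\sqrt{\log\frac1{\gamma(A)}}\lesssim\int I\big(\min(p,1-p)\big)\,f\,d\gamma .
\]
\end{proposition}

Bounding the right-hand side by $1$, one recovers the single-time inequality. What matters for us is that the right-hand side can be summed over $t$.

Let $B$ be a standard Brownian motion in $\R^n$, and let $(a_s)_{0\le s\le1}$ be a progressively measurable process in $\R^n$ with
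\begin{equation}\label{J}
\int_0^1|a_s|^2ds\le J\qquad\text{almost surely}.
\end{equation}
For $t\ge1$ and $T=e^{2t}$, define
\begin{gather*}
M=\int_0^1a_s\cdot dB_s,\qquad U=\int_0^1a_s\,ds,\\
Y_t=e^{-t}B_T,\qquad S_t=M-\frac{U\cdot(B_T-B_1)}{T-1}.
\end{gather*}
Both $B_1$ and $Y_t$ have law $\gamma$, and the conditional law of either one given the other is described by $H_t$.

\begin{lemma}\label{ibp}
For all real $\lambda$ one has $\E e^{\lambda M}\le e^{\lambda^2J}$ and $\E[e^{\lambda S_t}\mid Y_t]\le e^{\lambda^2J}$. In particular, $\E[S_t\mid Y_t]=0$.

Further, let $t_1,\dots,t_m\ge1$, $F\in C^1((0,\infty)^m)$ and $F^*(r)=r\cdot\nabla F(r)-F(r)$. With $\mathbf u=(u_{t_1}(B_1),\dots,u_{t_m}(B_1))$,
\begin{equation}\label{id}
\E[M\,F^*(\mathbf u)]=\sum_j\E[f(Y_{t_j})\,S_{t_j}\,\partial_jF(\mathbf u)].
\end{equation}
\end{lemma}

\begin{proof}
The bound for $M$ follows from \eqref{J}. Extend $a$ by $a_s=-U/(T-1)$ for $1<s\le T$. Then $S_t=\int_0^Ta\cdot dB$, $\int_0^Ta\,ds=0$ and $\int_0^T|a|^2ds\le2J$. Let
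\[
Z=\exp\Big(\lambda S_t-\frac{\lambda^2}2\int_0^T|a|^2ds\Big).
\]
By Girsanov's theorem, $B_s-\lambda\int_0^sa$ is a Brownian motion under $Z\,d\PP$. At time $T$ it equals $B_T$. Hence $\E[Z\mid B_T]=1$, which gives the bound for $S_t$.

If $G\in C^1(\R^n)$ has bounded gradient, then
\[
G(B_1)=\E G(B_1)+\int_0^1\E[\nabla G(B_1)\mid\mathcal F_s]\cdot dB_s,
\]
and so $\E[M\,G(B_1)]=\E[U\cdot\nabla G(B_1)]$. On the other hand, a Gaussian integration by parts in $B_T-B_1$ gives
\[
\E[f(Y_t)S_t\mid\mathcal F_1]=M\,u_t(B_1)-U\cdot\nabla u_t(B_1).
\]
Take $t=t_j$, multiply by $\partial_jF(\mathbf u)$ and sum. The preceding identity with $G=F(u_{t_1},\dots,u_{t_m})$ then yields \eqref{id}.
\end{proof}

We choose for $a$ a F\"ollmer drift \cite{Fo}, stopped when its energy reaches $J$.

\begin{lemma}\label{drift}
Let $J\ge64$, and let $g\ge0$ be bounded with $\gamma\{g>0\}\le e^{-J}$. Then there is a process $a$ satisfying \eqref{J} for which
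\[
\E[M\,g(B_1)]\ge\frac J2\int g\,d\gamma.
\]
\end{lemma}

\begin{proof}
Assume that $\int g\,d\gamma=1$, and let $d\nu=g(B_1)\,d\PP$. For $s<1$ write $\E[g(B_1)\mid\mathcal F_s]=g_s(B_s)$, where $g_s$ is smooth and positive, and let $v_s=\nabla\log g_s(B_s)$. Under $\nu$, the process $\beta_s=B_s-\int_0^sv$ is a Brownian motion, and
\[
\log g_s(B_s)=\int_0^sv\cdot d\beta+\frac12\int_0^s|v|^2.
\]
Set $a_s=v_s$ as long as $\int_0^s|v|^2<J$, and $a_s=0$ afterwards. Then $\E_\nu M=\E_\nu\int_0^1|a|^2$.

On the event $\int_0^1|a|^2<J$ we let $s\to1$ and get $\log g(B_1)\le\int_0^1a\cdot d\beta+J/2$. So the $\nu$-measure of this event is at most
\[
\nu\{g(B_1)\le e^{3J/4}\}+\nu\Big\{\int_0^1a\cdot d\beta>J/4\Big\}\le e^{-J/4}+\frac{16}J\le\frac12 .
\]
Thus $\E_\nu M\ge J/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{iso}]
Let $J=\log(1/\gamma(A))\ge L$, and choose $a$ by Lemma \ref{drift} with $g=\mathbf 1_A$. Apply \eqref{id} with $m=1$ and $F(r)=\int_0^r\min(1,(s-\alpha)_+/\varepsilon)\,ds$. As $\varepsilon\to0$, we have $F'\to\mathbf 1_{(\alpha,\infty)}$ and $F^*\to\alpha\mathbf 1_{(\alpha,\infty)}$ boundedly. Hence
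\[
\frac J2\,\alpha\,\gamma(A)\le\E\big[f(Y_t)\,\E[S_t\mathbf 1_A(B_1)\mid Y_t]\big].
\]
The conditional expectation only changes sign if $A$ is replaced by its complement. By Lemma \ref{ibp} and \eqref{subg}, it is therefore at most $C\sqrt J\,I(\min(p,1-p))$, evaluated at $Y_t$.
\end{proof}

\section{The case of a large mesh}\label{large}

Theorem \ref{thm1} will follow from a bound for the sum of the measures of all the level sets.

\begin{proposition}\label{sum}
If $E$ is as in Theorem \ref{thm1} and $L\ge64$, then
\[
\alpha\sum_{t\in E}\gamma\{u_t>\alpha\}\lesssim\frac1{\sqrt L}+\frac1{\delta L}.
\]
\end{proposition}

\begin{proof}
Let $W=\sqrt L$. We can split $E$ into at most $1+1/(\delta W)$ sets with spacing at least $1/W$. It is thus enough to consider $1\le t_1<\dots<t_N$ with $t_{k+1}-t_k\ge1/W$, and to prove that
\begin{equation}\label{goal}
\sum_kq_k\lesssim\frac1W,\qquad\text{where }q_k=\alpha\,\gamma\{u_{t_k}>\alpha\}.
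\end{equation}

Let $\chi(r)$ be the number $(\log r-L+W)/(2W)$ truncated to $[0,1]$. Set $\varphi_s=\chi(u_s)$ and
\[
\Gamma_s=H_s\big(|\nabla\varphi_s|^2+\mathbf 1_{\{0<\varphi_s<1\}}\big).
\]
We have
\begin{equation}\label{chain}
u_s|\nabla\varphi_s|^2\lesssim W^{-1}\,\nabla\varphi_s\cdot\nabla u_s .
\end{equation}
Use \eqref{en} for the gradient term in $\Gamma_s$. For the other term, cover the range $|\log u_s-L|<W$ by unit intervals and apply \eqref{occ} to each. This gives
\[
\int_{1/2}^\infty\int\Gamma_s\,f\,d\gamma\,ds\lesssim\frac1W+\frac WL=\frac2W.
\]
We can therefore choose $s_0\in(t_1-1/W,t_1)$ and $s_k\in(t_k,t_k+1/W)$, $1\le k\le N$, such that
\begin{equation}\label{good}
\sum_{k=0}^N\int\Gamma_{s_k}f\,d\gamma\lesssim1.
\end{equation}
Notice that $s_{k-1}<t_k<s_k$.

Write $\zeta_s=\varphi_s(X_s)$, so that $u_s(X_s)>\alpha$ exactly when $\zeta_s>1/2$. For a fixed starting point $y$, define
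\begin{align*}
p_k&=\PP_y(\zeta_{t_k}>\tfrac12),\qquad m_k=\min\big(\E_y\zeta_{s_{k-1}}^2,\ \E_y(1-\zeta_{s_k})^2\big),\\
\varepsilon_k&=\PP_y(\zeta_{s_{k-1}}<\tfrac14,\ \zeta_{t_k}>\tfrac12)+\PP_y(\zeta_{t_k}\le\tfrac12,\ \zeta_{s_k}>\tfrac34),\\
d_k&=\PP_y(\zeta_{s_{k-1}}\ge\tfrac34,\ \zeta_{s_k}\le\tfrac14),
\end{align*}
and let $\bar\varepsilon_k=\int\varepsilon_kf\,d\gamma$. Lemma \ref{cross} shows that
\begin{equation}\label{errors}
\sum_k\bar\varepsilon_k\lesssim e^{-W/2},\qquad\sum_k\int d_k\,f\,d\gamma\le2.
\end{equation}
By Chebyshev's inequality,
\begin{equation}\label{minp}
\min(p_k,1-p_k)\le16m_k+\varepsilon_k.
\end{equation}

We claim that
\begin{equation}\label{Im}
I(m_k)\lesssim\Gamma_{s_{k-1}}(y)+\Gamma_{s_k}(y)+d_k.
\end{equation}
Apply \eqref{lsi} to the law of $X_s$ under $\PP_y$, with $g=\varphi_s$ or $g=1-\varphi_s$. Since $g^2\log(1/g^2)\le\mathbf 1_{\{0<\varphi_s<1\}}$, the number $m=\E_yg(X_s)^2$ satisfies $m\log(1/m)\le2\Gamma_s(y)$. For $m\le9/10$ one has $I(m)\lesssim m\log(1/m)$, so \eqref{Im} holds if $m_k\le9/10$. If $m_k>9/10$, each of the events $\zeta_{s_{k-1}}<3/4$ and $\zeta_{s_k}>1/4$ has $\PP_y$-probability at most $\frac1{10}\cdot\frac{16}7<\frac14$. Then $d_k\ge1/2$, and \eqref{Im} holds again.

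Now insert \eqref{minp} and \eqref{Im} in Proposition \ref{iso}, and use Jensen's inequality for the term $I(\varepsilon_k)$. Since $q_k\le1$, we obtain
\[
\max\big(Wq_k,\ I(q_k)\big)\le q_k\sqrt{L+\log(1/q_k)}\lesssim b_k+I(\bar\varepsilon_k),
\]
where $b_k=\int(\Gamma_{s_{k-1}}+\Gamma_{s_k}+d_k)f\,d\gamma$. If $b_k\ge I(\bar\varepsilon_k)$, then $q_k\lesssim b_k/W$. Otherwise $I(q_k)\lesssim I(\bar\varepsilon_k)$, and this implies $q_k\lesssim\bar\varepsilon_k$ because $I(p)/\sqrt p$ is increasing. Summing by means of \eqref{good} and \eqref{errors}, we arrive at \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
We may assume that $1<\rho\le2$ and $L\ge128$. Let $E=\{t_k\}$ in increasing order, $\psi=L^{-1/2}+(\delta L)^{-1}$, $\lambda=\sqrt\alpha$ and $w_k=\min(u_{t_k},\lambda)$. By Proposition \ref{sum}, we can disregard the set where $u_{t_k}>\alpha$ for some $k$. Off this set,
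\[
u_{t_k}=\int w_k\,d\gamma+r_k,\qquad r_k=\Big(w_k-\int w_k\,d\gamma\Big)+\min\big((u_{t_k}-\lambda)_+,\alpha\big).
\]
The numbers $\int w_k\,d\gamma$ are nondecreasing and lie in $[0,1]$, so there
\[
V_{\rho,E}f\le2+3\Big(\sum_k|r_k|^\rho\Big)^{1/\rho}.
\]
Lemma \ref{trunc}(a), and Proposition \ref{sum} at the levels $\lambda+s$, give
\[
\sum_k\|r_k\|_\rho^\rho\lesssim_\rho\frac{\lambda^{\rho-1}}\delta+\int_0^\alpha s^{\rho-1}\frac\psi{\lambda+s}\,ds\lesssim_\rho\alpha^{\rho-1}\psi .
\]
The theorem follows from Chebyshev's inequality.
\end{proof}

\section{The case of a small mesh}\label{small}

In this section $m=\log(e/\delta)$, and $t_k=1+k\delta$, $0\le k\le N$, are the points of $E_\delta$.

\begin{proposition}\label{plateau}
For all $0<\delta\le1$ one has $\Psi_2(\alpha,E_\delta)\lesssim m^4L^{-1/4}$.
\end{proposition}

Consecutive level sets now overlap, and we must estimate increments instead. Let
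\[
D(r,s)=\frac{(r-s)^2}{r+s},\qquad D_k=D(u_{t_k},u_{t_{k+1}}),\qquad\ell_k=\log(u_{t_k}+u_{t_{k+1}}).
\]

\begin{lemma}\label{incr}
For $\ell\ge66$,
\[
\sum_{k<N}\int_{\{\ell\le\ell_k\le\ell+1\}}D_k\,d\gamma\lesssim m^2\,\ell^{-1/4}.
\]
\end{lemma}

\begin{proof}
Let $W=\sqrt\ell$ and $\lambda=e^{\ell+W}$. We compare with a wider range of levels, setting
\[
\Omega_k=\{\ell-1\le\ell_k\le\ell+W\},\qquad\tau_k=\int_{\Omega_k}|u_{t_{k+1}}-u_{t_k}|\,d\gamma .
\]
Markov's inequality gives $\gamma(\Omega_k)\le e^{2-\ell}$. On $\Omega_k$, both $u_{t_k}$ and $u_{t_{k+1}}$ are at most $\lambda$. H\"older's inequality and Lemma \ref{trunc}(b), with $q=W+m$, thus show that
\begin{equation}\label{tau}
\sum_k\tau_k\lesssim\sqrt q\,m\,\big(\lambda Ne^{2-\ell}\big)^{1/q}\lesssim\sqrt W\,m^{3/2}.
\end{equation}

Choose $\phi\in C^1(\R)$ supported in $[\ell-1,\ell+W]$ such that
\[
0\le\phi\le C,\qquad\phi'=1\text{ on }[\ell,\ell+1],\qquad-C/W\le\phi'\le C,
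\]
and let $F(r,s)=D(r,s)\,\phi(\log(r+s))$. Since $D$ is homogeneous of degree one,
\[
F^*(r,s)=D(r,s)\,\phi'(\log(r+s)).
\]
Moreover, $|\nabla F(u_{t_k},u_{t_{k+1}})|\lesssim\vartheta_k$, where
\[
\vartheta_k=\frac{|u_{t_{k+1}}-u_{t_k}|}{u_{t_{k+1}}+u_{t_k}}\,\mathbf 1_{\Omega_k}\le1.
\]

Fix $k$. Apply Lemma \ref{drift} with $g_k=D_k\,\phi'(\ell_k)_+$ and $J=\ell-2$, and then \eqref{id} with the times $t_k$ and $t_{k+1}$. We get
\[
J\int g_k\,d\gamma\lesssim\frac1W\,\E\big[|M|\,(D_k\mathbf 1_{\Omega_k})(B_1)\big]+\sum_{t\in\{t_k,t_{k+1}\}}\E\big[f(Y_t)\,|S_t|\,\vartheta_k(B_1)\big].
\]
The function $D_k\mathbf 1_{\Omega_k}$ is at most $\lambda$, and its integral is at most $\tau_k$. By \eqref{subg}, the first term is bounded by a constant times
\[
W^{-1}\sqrt J\,\lambda\,I(\tau_k/\lambda)\lesssim W^{-1}\sqrt{J\log\lambda}\;I(\tau_k)\lesssim\sqrt J\,I(\tau_k).
\]
For each of the other two terms, we use \eqref{subg} conditionally on $Y_t$ and then Jensen's inequality. This gives a constant times
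\[
\sqrt J\int I(H_t\vartheta_k)\,f\,d\gamma\le\sqrt J\,I\Big(\int\vartheta_k\,u_t\,d\gamma\Big)\le\sqrt J\,I(\tau_k).
\]
Hence $\int g_k\,d\gamma\lesssim I(\tau_k)/W$.

Finally, $I(\tau)\le\sqrt m\,(\tau+\delta)$ and $N\delta\le1$. So \eqref{tau} implies $\sum_k\int g_k\,d\gamma\lesssim m^2W^{-1/2}$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{plateau}]
Assume that $L\ge132$, and let $w_k=\min(u_{t_k},\alpha)$. For $r,s>0$,
\[
|\min(r,\alpha)-\min(s,\alpha)|^2\le\min\Big(r+s,\frac{4\alpha^2}{r+s}\Big)D(r,s).
\]
Thus $|w_{k+1}-w_k|^2\lesssim\alpha\,e^{-|\ell_k-L|}D_k$. Where $\ell_k\ge L/2$, we apply Lemma \ref{incr} with $\ell=L/2,L/2+1,\dots$. Where $\ell_k<L/2$, we apply Lemma \ref{trunc}(b) with $p=2$ and $\lambda=\sqrt\alpha$. The result is
\begin{equation}\label{square}
\sum_k\|w_{k+1}-w_k\|_2^2\lesssim\alpha\,m^2L^{-1/4}+\sqrt\alpha\,m^2\lesssim\alpha\,m^2L^{-1/4}.
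\end{equation}

Every interval of integers is a disjoint union of dyadic intervals, with at most two of each length. This gives the familiar inequality of Rademacher--Menshov type (cf.\ \cite{LL})
\[
\|(w_k)\|_{v(2)}\lesssim\sum_{1\le2^j\le N}\Big(\sum_{k:\,(k+1)2^j\le N}|w_{(k+1)2^j}-w_{k2^j}|^2\Big)^{1/2}.
\]
There are at most $Cm$ values of $j$, and \eqref{square} applies to each mesh $2^j\delta$. Therefore
\[
\gamma\big\{\|(w_k)\|_{v(2)}>\alpha/4\big\}\lesssim\alpha^{-1}m^4L^{-1/4}.
\]
Also $\gamma\{u_1>\alpha/4\}\lesssim\alpha^{-1}L^{-1/2}$ by Proposition \ref{sum}. Off these two sets, all the $w_k$ are at most $\alpha/2$. There $w_k=u_{t_k}$ for all $k$, and $V_{2,E_\delta}f\le3\alpha/4$.
\end{proof}

\section{The estimates from below}\label{below}

\begin{proposition}\label{lower}
For every integer $d$ with $1\le d\le\sqrt L$,
\[
\Psi_*(\alpha,E_\delta)\gtrsim\frac1{\sqrt L}+\min\Big(\frac{\sqrt d}{L^{1/4}},\ \frac{d\,2^{-d}}{\delta L}\Big).
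\]
\end{proposition}

The case $d=1$ gives the lower bound in Theorem \ref{thm2}(a). For part (b), take the largest $d\le\sqrt L$ with $2^d\le2L^{-3/4}/\delta$. Together with Theorem \ref{thm1} and Proposition \ref{plateau}, this proves Theorem \ref{thm2}.

The examples are products of many small perturbations of the constant function, as in Le Cam's local asymptotic normality. Let $G$ be an isonormal Gaussian process over the real space $L^2(\R,\gamma)$, and set $\xi(v)=G(v)-\|v\|_2^2/2$.

\begin{lemma}\label{clt}
If $g\in L^2(\R,\gamma)$ has mean zero and $E$ is finite, then
\[
\Psi_*(\alpha,E)\ge\alpha\,\PP\Big(\max_{t\in E}\xi(H_tg)>L\Big).
\]
\end{lemma}

\begin{proof}
Let first $g$ be bounded. For large $n$, the function $f_n(x)=\prod_{i=1}^n(1+g(x_i)/\sqrt n)$ is positive with integral $1$, and
\[
\log H_tf_n(x)=\frac1{\sqrt n}\sum_iH_tg(x_i)-\frac1{2n}\sum_i\big(H_tg(x_i)\big)^2+O(n^{-1/2}).
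\]
This converges in law to $\xi(H_tg)$, jointly for $t\in E$. The event in the lemma is open, so the inequality follows. For a general $g$, approximate in $L^2$ by bounded functions of mean zero.
\end{proof}

\begin{lemma}\label{sep}
There is an absolute constant $C_0$ with the following property. Let $L\ge64$, and suppose that $v_1,\dots,v_N\in L^2(\R,\gamma)$ satisfy
\[
\big|\|v_i\|_2^2-2L\big|\le5\sqrt L,\qquad\|v_i-v_j\|_2^2\ge C_0|i-j|.
\]
Then $\alpha\,\PP(\max_i\xi(v_i)>L)\gtrsim N/\sqrt L$.
\end{lemma}

\begin{proof}
The events
\[
A_i=\{L<\xi(v_i)<L+1,\ \ \xi(v_j)<\xi(v_i)\text{ for all }j\ne i\}
\]
are disjoint. Under the probability $d\PP_i=e^{\xi(v_i)}d\PP$, the process $G'(v)=G(v)-\langle v,v_i\rangle$ is isonormal. With $r_j=\|v_j-v_i\|_2$, we have
\[
\xi(v_i)=G'(v_i)+\|v_i\|_2^2/2,\qquad\xi(v_j)-\xi(v_i)=G'(v_j-v_i)-r_j^2/2.
\]
It follows that $\PP_i(L<\xi(v_i)<L+1)\gtrsim L^{-1/2}$, and that $|G'(v_i)|\lesssim\|v_i\|_2$ on this event.

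Conditionally on such a value of $G'(v_i)$, the variable $G'(v_j-v_i)$ is Gaussian with mean $O(r_j)$ and variance at most $r_j^2$. If $C_0$ is large, the conditional probability that $\xi(v_j)\ge\xi(v_i)$ for some $j\ne i$ is thus at most $\sum_{j\ne i}e^{-r_j^2/32}\le1/2$. Hence
\[
\PP(A_i)\ge e^{-L-1}\PP_i(A_i)\gtrsim\alpha^{-1}L^{-1/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{lower}]
Let $h_k$ be the normalized Hermite polynomials, so that $H_th_k=e^{-kt}h_k$. For $L\le64$ it suffices to apply Lemma \ref{clt} with $g=h_1$. For $L>64$, set
\[
k_j=2^j\lceil\sqrt L\,\rceil,\qquad b=\frac{L^{1/4}}{\sqrt d}\ge1,\qquad g=e\sqrt{2L}\,h_1+b\sum_{j=0}^{d-1}e^{k_j}h_{k_j}.
\]
Then
\[
v(s):=H_{1+s}\,g=\sqrt{2L}\,e^{-s}h_1+b\sum_{j=0}^{d-1}e^{-k_js}h_{k_j},
\]
and $\big|\|v(s)\|_2^2-2L\big|\le5\sqrt L$ for $0\le s\le1/k_0$.

Let $s<s'$ belong to $\Sigma=[2^{-d}/k_0,1/k_0]$, and write $z=\log(s'/s)$. We claim that
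\begin{equation}\label{dist}
\|v(s)-v(s')\|_2^2\gtrsim b^2\min(z^2,z).
\end{equation}
If $z\le\log4$, choose $j$ with $1/2\le k_js\le1$; then $e^{-k_js}-e^{-k_js'}\gtrsim z$. If $z>\log4$, at least $cz$ of the numbers $k_0,\dots,k_{d-1}$ lie in $[1/s',1/(2s)]$, and for each of them $e^{-k_js}-e^{-k_js'}\ge e^{-1/2}-e^{-1}$. This proves \eqref{dist}.

Let $\eta=\max(C_1/b,\,2^dk_0\delta)$, where $C_1$ is a large absolute constant. The interval $\Sigma$ contains $\lfloor d\log2/\eta\rfloor$ consecutive intervals of the form $[s,e^\eta s]$. Each has length at least $\delta$ and thus meets $\delta\mathbb Z$. Choose a point of $\delta\mathbb Z$ in every second one; if there are no such intervals, choose the single point $0$.

We obtain $N\gtrsim1+d/\eta$ points $s_1<\dots<s_N$ with $1+s_i\in E_\delta$. For $i<j$ one has $\log(s_j/s_i)\ge\eta(j-i)$, and so $\|v(s_i)-v(s_j)\|_2^2\gtrsim C_1(j-i)$ by \eqref{dist}. Lemmas \ref{clt} and \ref{sep} now give $\Psi_*(\alpha,E_\delta)\gtrsim(1+d/\eta)/\sqrt L$, which is the assertion.
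\end{proof}

\section{The case of continuous time}\label{cont}

\begin{proof}[Proof of Corollary \ref{cor}]
Part (a) follows from Theorem \ref{thm2}(b) on letting $\delta\to0$.

For (b), we may assume that $f\ge0$ and that $L$ is large. Let $r=\lceil\sqrt{n+L}\,\rceil$ and $t_k=1+k/r$. By Gaussian concentration, $\gamma\{|x|>3r\}\le e^{-2L}$, so we consider only $|x|\le3r$.

Let $t_k\le t\le t_{k+1}$. If $e^{-t_k}|y|>C_1r$ with $C_1$ large, then \eqref{mehler} shows that $K_t(x,y)\le1$. For the remaining $y$, it shows that
\[
|\partial_t^2\log K_t(x,y)|\lesssim n+|x|^2+e^{-2t}|y|^2\lesssim r^2
\]
throughout $[t_k,t_{k+1}]$. This interval has length $1/r$, and so $K_t(x,y)\lesssim K_{t_k}(x,y)+K_{t_{k+1}}(x,y)$. Altogether,
\[
H_tf(x)\lesssim1+H_{t_k}f(x)+H_{t_{k+1}}f(x).
\]
It remains to apply Theorem \ref{thm1} and Proposition \ref{plateau} with $\delta=1/r$, at the level $c\alpha$.
\end{proof}

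\section*{Appendix. The discrete cube}

Here we prove Theorem \ref{thm3}. Let $\gamma$ be the uniform measure on $\{-1,1\}^n$, and let $H_t$ have the kernel $\prod_i(1+e^{-t}x_iy_i)$. Denote by $x^i$ the point $x$ with its $i$th sign changed, and set
\[
\nabla g\cdot\nabla g'(x)=\frac14\sum_i\big(g(x)-g(x^i)\big)\big(g'(x)-g'(x^i)\big).
\]

Section \ref{below} applies with $g$ defined on a cube of dimension $k_{d-1}$, and with the Walsh function $x_1\cdots x_k$ in place of $h_k$. So only Theorem \ref{thm1} needs attention.

The inequality \eqref{lsi} holds, with a different absolute constant, for $\gamma$ and for the law of $X_s$ under $\PP_y$ when $s\ge1/2$. Indeed, these are products of two-point measures whose masses are bounded below. The proofs of Lemmas \ref{energy}, \ref{cross} and \ref{trunc}(a) then carry over. The estimate \eqref{chain} holds edge by edge, since $u_s(x^i)\simeq u_s(x)$ for $s\ge1/2$. Thus Section \ref{large} remains valid once Proposition \ref{iso} is verified on the cube.

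Let $J=\log(1/\gamma(A))\ge64$ and $\nu=\gamma(\,\cdot\mid A)$. Set $v_i=\E_\nu[x_i\mid x_1,\dots,x_{i-1}]$, with $v_i=0$ where this is undefined. Let $a_i=v_i$ if $\sum_{j<i}v_j^2<J/4$ and $a_i=0$ otherwise, and let $M=\sum a_ix_i$. Then $\sum a_i^2\le J/4+1$.

On $A$ one has $J=\sum\log(1+v_ix_i)\le\sum v_ix_i$. Hence $\sum a_i^2<J/4$ implies $\sum a_i(x_i-v_i)\ge3J/4$ there. By Chebyshev's inequality, this event has $\nu$-measure at most $1/2$. Therefore
\[
\E_\nu M=\E_\nu\sum a_i^2\ge J/8.
\]

Following \cite{Sh}, define
\[
S(x,y)=\sum_i\frac{a_i\,(x_i-e^{-t}y_i)}{1-e^{-t}y_i\operatorname{sgn}a_i}.
\]
Summing first over $x_i$, one finds as in \cite[Section 3]{Sh} that
\begin{multline*}
\int\E_y\big[S(X_t,y)\mathbf 1_A(X_t)\big]f(y)\,d\gamma(y)-\alpha\int_AM\,d\gamma\\
=\sum_i\int(a_ix_i)_+\big(u_t(x)-\alpha\big)\big(\mathbf 1_A(x)-\mathbf 1_A(x^i)\big)\,d\gamma(x).
\end{multline*}
The right-hand side is nonnegative because $A=\{u_t>\alpha\}$. Under $\PP_y$, the terms of $S(X_t,y)$ are martingale differences bounded by the predictable quantities $C|a_i|$. So $\E_yS=0$ and $\E_ye^{\lambda S}\le e^{C\lambda^2J}$ for all real $\lambda$. Proposition \ref{iso} now follows from \eqref{subg} as in Section \ref{level}. \qed

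\end{document}
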